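\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\U}{\mathcal U}
\newcommand{\G}{\mathcal G}
\newcommand{\Ch}{\mathcal C}
\newcommand{\PP}{\mathbb P}

\begin{document}
\title{On the unimodality of subtree counts in graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a connected graph $G$ of order $n$, let $s_k$ be the number of its
subtrees of order $k$. Jamison conjectured that $s_2,\dots,s_n$ is unimodal
when $G$ is a tree without vertices of degree $2$. We prove that, for large
$n$, this holds far beyond trees: the sequence is unimodal for every connected
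graph that has at most $cn^2/\log^3n$ edges and no long path of vertices of
degree $2$. The order of a random subtree of such a graph satisfies a Gaussian
local limit theorem. The main tool is a zero-free region for the subtree
polynomial, valid for graphs of any density.
\end{abstract}
\maketitle

\section{Introduction and Main Result}

Let $G$ be a connected simple graph with $n\ge2$ vertices and $e(G)$ edges. A
subtree of $G$ is a subgraph, not necessarily induced, that is a tree. We write
$s_k$ for the number of subtrees of order $k$ and $S_G(x)=\sum_ks_kx^k$ for the
subtree polynomial. The mean and the variance of the order of a uniformly
random subtree are denoted by $\mu_G$ and $\sigma_G^2$. A \emph{bare path} is a
path all of whose vertices have degree $2$ in $G$. The class of connected graphs
whose bare paths have at most $L$ vertices is denoted by $\G_L$.

The study of subtree orders goes back to Jamison \cite{J83,J84}, whose questions
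about the mean have largely been answered. Vince and H.~Wang \cite{VW} proved
that $\mu_T\ge n/2$ for trees $T\in\G_0$. The contraction conjecture was proved
for pendant edges by Luo, Xu, Wagner and H.~Wang \cite{LXWW} and in general by
R.~Wang \cite{W}, and a proof of the caterpillar conjecture is announced in
\cite{Jiang}. Chin, Gordon, MacPhee and Vincent \cite{CGMV} extended the subject
to all graphs, where the path and the complete graph are now known to be
extremal \cite{CJW,CJLM}.

Less is known about the distribution behind the mean. Two basic questions are
the following.
\begin{enumerate}
\item When is $s_2,\dots,s_n$ unimodal? Jamison conjectured that this is so for
every tree in $\G_0$ (see \cite{RW}).
\item When is the order of a random subtree asymptotically normal?
\end{enumerate}
Long bare paths are an obstacle to both. For example, attach three leaves to
each end of a long path. Then $s_k$ falls by $1$ at each step of the middle
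range, and rises again near the end. Ralaivaosaona and Wagner \cite{RW} proved
asymptotic normality for trees with many leaves and no long bare paths. At the
other extreme, Wagner and R.~Wang \cite{WW} found Poisson behaviour in graphs of
linear minimum degree. In this article, we answer both questions for all large
graphs in $\G_L$, except those that are within a polylogarithmic factor of being
dense.

\begin{thm}\label{thm:main}
For every $L\ge0$ there are $c,C>0$ such that every $G\in\G_L$ of order $n$ with
$e(G)\le cn^2/\log^3n$ has the following properties.
\begin{enumerate}
\item[(a)] There is an index $k^*$ with $|k^*-\mu_G|\le C\log n$ such that
\[
s_2\le s_3\le\dots\le s_{k^*}>s_{k^*+1}>\dots>s_n.
\]
\item[(b)] We have $cn^2/e(G)\le\sigma_G^2\le Cn$ and, for every $k$,
\[
\left|\frac{\sigma_Gs_k}{S_G(1)}-\frac1{\sqrt{2\pi}}
\exp\left(-\frac{(k-\mu_G)^2}{2\sigma_G^2}\right)\right|
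\le\frac{C\log n}{\sigma_G}.
\]
\end{enumerate}
\end{thm}

As $e(G)\ge n-1$, the hypothesis forces $n$ to be large. Thus Jamison's
conjecture follows for all but finitely many trees; the remaining orders are not
settled here. The bound on $e(G)$ cannot be dropped, see
Proposition~\ref{prop:dense}.

\begin{cor}
The sequence $s_2,\dots,s_n$ is unimodal for every sufficiently large connected
planar graph without vertices of degree $2$. It is also unimodal for every
connected $d$-regular graph with $3\le d\le cn/\log^3n$.
\end{cor}

A limit theorem does not imply unimodality, which also concerns coefficients
that are exponentially smaller than the largest one. Moreover, the product
recursion for subtrees of a tree is not available in a graph with cycles. We
overcome both difficulties by means of the following theorem, which needs no
assumption on the degrees.

\begin{thm}\label{thm:zeros}
For every $L\ge0$ there is $\delta>0$ such that $S_G(x)\ne0$ whenever
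$G\in\G_L$ and $1/x$ lies at distance less than $\delta$ from $[0,1]$.
\end{thm}

In particular, the zeros stay away from the ray $[1,\infty)$. Bare paths have to
be bounded, since the cycle has subtree polynomial $n(x+\dots+x^n)$. The zeros
of $S_G$ were studied for trees in \cite{BM,JMW} and for dense graphs in
\cite{WW}.

Several ideas in the proof come from elsewhere. The induction behind
Theorem~\ref{thm:zeros} starts from the half-plane property of the spanning tree
polynomial \cite{COSW}. The passage from zeros to cumulants in
Lemma~\ref{lem:cum} is due to Michelen and Sahasrabudhe \cite{MS}. The counting
in Section~\ref{sec:peak} is in the spirit of the pattern arguments of Kesten
\cite{K} and Madras \cite{M}, and Lemma~\ref{lem:small} uses chain
decompositions as in \cite{BTK}.

\section{Auxiliary Results}

From now on, $c$, $C$ and implied constants are positive, depend only on $L$,
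and may change from line to line.

We quote three results. First, by \cite{CJW}, every connected graph satisfies
\begin{equation}\label{eq:path}
\mu_G\ge(n+2)/3.
\end{equation}
Second, let $X$ take values in $\{0,\dots,n\}$, with mean $m$ and variance
$\sigma^2>0$. If its probability generating function has no zero within distance
$\delta\in(0,1)$ of $1$, then by \cite{MS}
\begin{equation}\label{eq:MS}
\sup_x|\PP(X\le m+x\sigma)-\Phi(x)|=O\left(\frac{\log n}{\delta\sigma}\right),
\end{equation}
where $\Phi$ is the standard normal distribution function. Third, Schottky's
theorem in the form of \cite{A} says that a holomorphic function $R$ on the unit
disc that omits the values $0$ and $1$ satisfies
\begin{equation}\label{eq:Schottky}
\log|R(z)|\le\frac{1+|z|}{1-|z|}\bigl(7+\max\{0,\log|R(0)|\}\bigr).
\end{equation}

It is convenient to count the vertices that a subtree misses. Put
\[
X(T)=n-|T|,\qquad p_j=s_{n-j},\qquad Z_G(y)=\sum_jp_jy^j=y^nS_G(1/y).
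\]
Let $\U_\varepsilon$ be the set of complex numbers at distance less than
$\varepsilon$ from $[0,1]$.

A \emph{network} $N$ is a loopless multigraph with a nonempty set of
\emph{pinned} vertices, all in one component. The other vertices are
\emph{free}, and each free vertex $v$ has a complex weight $y_v$. Define
\[
Z(N)=\sum_T\prod_{v\notin T}y_v,
\]
where $T$ runs over the subtrees that contain all pinned vertices. If a deletion
separates the pinned vertices, this sum is $0$. We write $N_u$ for $N$ with $u$
pinned, and $G_r$ for the graph $G$ with only $r$ pinned. In a contraction $N/e$,
the merged vertex is pinned, parallel edges are kept and loops are discarded. An
\emph{$L$-network} is a connected network in which no path consists of more than
$L$ free vertices of degree $2$.

\begin{thm}\label{thm:network}
There is $\varepsilon=\varepsilon(L)\in(0,1)$ such that $Z(N)\ne0$ for every
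$L$-network $N$ with weights in $\U_\varepsilon$.
\end{thm}

\begin{lem}\label{lem:ratio}
There is $\delta=\delta(L)\in(0,\varepsilon)$ such that, when all weights equal
$y\in\U_\delta$,
\[
c\le|Z(N_u)/Z(N)|\le C\qquad\text{and}\qquad c\le|Z_G(y)/Z(G_r)|\le C
\]
for every $L$-network $N$, every $G\in\G_L$ and all vertices $u$ and $r$.
\end{lem}

These two statements contain Theorem~\ref{thm:zeros}. We also need two
combinatorial lemmas, in which $G\in\G_L$ and $n$ is large in terms of $L$.

\begin{lem}\label{lem:small}
We have $s_k\le s_{k+1}$ for $2\le k\le n/10$.
\end{lem}

For a subtree $T$, let $\ell(T)$ be its number of leaves and $B(T)$ the number
of edges of $G$ with exactly one end in $T$. A \emph{site} of $T$ is a leaf of
$T$ or a vertex outside $T$ with a neighbour in $T$. Let $T^+$ be a tree obtained
by attaching all sites of the second kind to $T$ as leaves.

\begin{lem}\label{lem:leaves}
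There are $\alpha=\alpha(L)\in(0,1)$ and a family of subtrees, called
\emph{exceptional}, with the following properties.
\begin{enumerate}
\item[(a)] Of the subtrees with a given vertex set, at most a fraction
$e^{-\alpha n}$ are exceptional.
\item[(b)] If $|T|\ge n/10$, $\ell(T)<\alpha n$ and $B(T)<\alpha n$, then $T$ is
exceptional.
\item[(c)] If $|T|\ge n/10$ and $T$ has fewer than $\alpha n/2$ sites, then $T^+$
is exceptional. At most $2^{\alpha n/2}$ such trees $T$ have the same $T^+$.
\end{enumerate}
\end{lem}

Theorem~\ref{thm:network} and Lemmas~\ref{lem:ratio}--\ref{lem:leaves} are
proved in Section~\ref{sec:aux}.

\section{Proof of The Main Result}

Let $G\in\G_L$ and $h=n^2/e(G)$. We assume $h\ge C_0\log^3n$, where $C_0$ is
large compared with all other constants. Since $h\le2n$, the order $n$ is large
as well. Let $\delta$ be given by Lemma~\ref{lem:ratio} with $2L+6$ in place of
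$L$.

For $y>0$, let $\PP_y$ give each subtree $T$ a probability proportional to
$y^{X(T)}$. Then $X$ has mean $m(y)=yZ_G'(y)/Z_G(y)$ and variance
$\sigma^2(y)=ym'(y)$. As $Z_G$ has fewer than $n$ zeros, none of them in
$\U_\delta$,
\begin{equation}\label{eq:linear}
m(y)=O(n)\quad\text{and}\quad m'(y)=O(n)\qquad(y\in\U_{\delta/2}).
\end{equation}
By \eqref{eq:path}, $m(1)\le2n/3$. So we can fix $y_1\in(1,2)$, depending only
on $L$, with $y_1^2<1+\delta/4$ and $m(y_1^2)\le0.8n$. Put $J=[1/y_1,y_1]$. Fix
$\gamma\in(0,1)$ such that $(1-\gamma)/(1+2\gamma)\ge y_1^{-1/2}$, and put
\[
\Delta=\frac{20n}{\gamma\alpha h}.
\]
Then $1\le\Delta=o(n)$. A vertex is \emph{small} if its degree is at most
$\Delta$. All but at most $\gamma\alpha n/10$ vertices are small.

We show that $p_j$ is log-concave for $j$ in the interval $m(J)$, and that its
first and last local maxima lie in this interval.

\subsection{Log-concavity near the mean}
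Here $y\in J$, $m=m(y)$ and $\sigma=\sigma(y)$. Let $\varphi$ be the
characteristic function of $X-m$ under $\PP_y$.

\begin{lem}\label{lem:cum}
Write $F(u)=m(ye^u)=\sum_qf_qu^q$, so that $f_0=m$ and $f_1=\sigma^2$. For some
$r=c/\log n$, we have $|f_q|\le q(\sigma^2+1)r^{1-q}$ for all $q\ge1$.
\end{lem}

\begin{proof}
The function $K(u)=\log Z_G(ye^u)$ is holomorphic on a square
$|\Re u|,|\Im u|\le\delta_1$ with $\delta_1=\delta_1(L)$, and there $K'=F=O(n)$.
As $Z_G$ has nonnegative coefficients, $\Re K(x+i\theta)\le K(x)$. Put
$r=\delta_1/(6\log n)$ and let $0<\theta_0\le r$. On the rectangle
$|x|\le\delta_1$, $0\le\theta\le\theta_0$, consider the harmonic function
\[
\Re K(x+i\theta_0-i\theta)-\Re K(x+i\theta_0+i\theta)
+Cn\theta_0\sin(\theta/\theta_0)\frac{\cosh(x/\theta_0)}{\cosh(\delta_1/\theta_0)}.
\]
It vanishes for $\theta=0$. If $C$ is large, it is nonnegative on the other three
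sides, hence on the whole rectangle. Its derivative in $\theta$ at $\theta=0$ is
therefore nonnegative, which gives $\Im F(x+i\theta_0)\ge-O(n^{-2})$ for
$|x|\le\delta_1/2$. The $f_q$ are real, so
\[
f_qr^q=\frac2\pi\int_0^\pi\Im F(re^{i\psi})\sin q\psi\,d\psi.
\]
Since $|\sin q\psi|\le q\sin\psi$, we obtain $|f_q|r^q\le q(f_1r+O(n^{-2}))$.
\end{proof}

\begin{lem}\label{lem:minor}
We have $\sigma^2\ge ch$, and $|\varphi(\theta)|\le e^{-ch\theta^2}+e^{-ch}$ for
$|\theta|\le\pi$.
\end{lem}

\begin{proof}
By Markov's inequality and the bound $m(y_1^2)\le0.8n$,
\[
\PP_y(|T|<n/10)\le y_1^{-0.9n}Z_G(yy_1)/Z_G(y)\le y_1^{-0.1n}.
\]
For $T$ as in Lemma~\ref{lem:leaves}(c), we have
$\PP_y(T)\le2^{\alpha n/2}\PP_y(T^+)$, so these trees have total probability at
most $(2/e)^{\alpha n}$. Thus, with probability at least $1-e^{-cn}$, the tree
$T$ has at least $0.4\alpha n$ small sites.

Assign to each site a neighbour in $T$, taking the tree neighbour in the case of
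a leaf. Let $I$ contain each small vertex independently with probability $1/2$.
A site is \emph{active} if it lies in $I$ and its assigned neighbour does not.
Each small site is active with probability at least $1/4$. The influence of a
small vertex on the number of active sites is at most $\Delta+1$, and the
influences sum to at most $2n$. By the bounded differences inequality, there are
at least $\alpha n/20$ active sites with probability at least $1-e^{-ch}$. Fix a
set $I$ for which this bound holds with respect to $T$ alone.

Form $T_0$ from $T$ by deleting every leaf in $I$ whose tree neighbour is not in
$I$. The trees with a given $T_0$ are obtained by choosing, for each
$v\in I\setminus T_0$, either nothing or one of the $d_v$ edges from $v$ to
$T_0\setminus I$. Given $T_0$, the variable $X$ is therefore a constant plus a sum
of independent Bernoulli variables with parameters $y/(y+d_v)$. An active site
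has $1\le d_v\le\Delta$, so it contributes at least $c/\Delta$ to the conditional
variance $V$. Hence $V\ge ch$ with probability at least $1-e^{-ch}$. The
conditional characteristic function has modulus at most $e^{-cV\theta^2}$, and
both assertions follow.
\end{proof}

We use Lemma~\ref{lem:cum} for $|\theta|\le c/\log n$ and Lemma~\ref{lem:minor}
for larger $|\theta|$. Since $h\ge C_0\log^3n$, this yields
\[
|\varphi(\theta)-e^{-\sigma^2\theta^2/2}|
\le C\sigma^2|\theta|^3e^{-\sigma^2\theta^2/4}\log n+n^{-5}\qquad(|\theta|\le\pi).
\]
Write $P(j)=\PP_y(X=j)$. Fourier inversion gives
\[
\sqrt{2\pi}\,\sigma P(j)=e^{-(j-m)^2/(2\sigma^2)}+O(\sigma^{-1}\log n).
\]
For $y=1$, together with \eqref{eq:linear} and Lemma~\ref{lem:minor}, this proves
Theorem~\ref{thm:main}(b).

Now let $j\in m(J)$ be an integer, and choose $y\in J$ with $m(y)=j$. Integrating
$\varphi$ against $2-2\cos\theta$ and $\sin\theta$, we get
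\begin{equation}\label{eq:diff}
\begin{aligned}
2P(j)-P(j-1)-P(j+1)&=\frac{1+O(\sigma^{-1}\log n)}{\sqrt{2\pi}\,\sigma^3}>0,\\
P(j+1)-P(j-1)&=O(\sigma^{-3}\log n).
\end{aligned}
\end{equation}
By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:lc}
p_j^2>p_{j-1}p_{j+1}\qquad\text{for }m(1/y_1)\le j\le m(y_1).
\end{equation}

\subsection{Decay away from the mean}
The next lemma rests on the fact that a suitable contraction or deletion changes
the mean by only $O(\log n)$.

\begin{lem}\label{lem:decay}
There is $\lambda=O(\log n)$ such that, whenever $y\in J$ and the real number $z$
lies between $m(y)$ and the integer $i$,
\[
p_iy^i\le n^2\sum_{|q-z|\le\lambda}p_qy^q.
\]
\end{lem}

\begin{proof}
Fix a root $r$ and list the vertices as $r=v_1,\dots,v_n$ by nondecreasing
distance from $r$, which we call depth. Give each $v\ne r$ a \emph{parent edge}
to a vertex of smaller depth. We examine a subtree $T\ni r$ one edge at a time.
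For $q=n,\dots,2$, we ask whether each edge from $v_q$ to an earlier vertex is in
$T$, leaving the parent edge until last. A \emph{state} is a nonempty set
consisting of all subtrees containing $r$ that agree with the answers so far.

Given a state, contract in $G_r$ the edges known to be in $T$, delete the other
examined edges, and discard isolated free vertices. Call the result $N$. The
generating function of $X$ on the state is $Z(N)$ times a power of $y$.

We check that $N$ is a $(2L+6)$-network. The parent edge of each free vertex is
still unexamined, and $N$ is connected. If the current vertex $v_q$ has depth
$d$, then free vertices have depth at most $d$, and those of depth at most $d-2$
have their original degrees. Consider a path of free vertices of degree $2$. Each
interior vertex has its parent edge on the path, so the interior splits into at
most two segments on which the depth is strictly monotone. Each segment has at
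most $L+2$ vertices, as required.

Next, we show that the conditional mean of $X$ under $\PP_y$ changes by
$O(\log n)$ in each step. Let $e$ be the next edge, and suppose that both answers
are possible. Assume first that $e$ is not a bridge of $N$. Then
$Z(N)=Z(N/e)+Z(N-e)$, so $R=Z(N/e)/Z(N)$ is holomorphic and omits $0$ and $1$ on
$\U_\delta$, by Theorem~\ref{thm:network}. The value $R(0)$ is the effective
resistance of $e$, which lies in $[n^{-2},1-n^{-1}]$. Applying
\eqref{eq:Schottky} to $R$ and $1/R$ along a chain of discs gives
$\log|R|=O(\log n)$ on $\U_{\delta/2}$. Hence $R'/R=O(\log n)$ on $J$, and the
same holds for $1-R$. The two possible changes of the mean are $y$ times these
logarithmic derivatives.

If $e$ is a bridge, then one side of it has only free vertices. Their parent
edges lead to $r$, so $e$ is the parent edge of $v_q$, and $v_q$ is a free leaf
of $N$. Let $u$ be its neighbour. The two answers correspond to $Z((N-v_q)_u)$
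and $yZ(N-v_q)$, and their means differ by $O(1)$ by Lemma~\ref{lem:ratio}.

The initial state has mean $m(y)+O(1)$, again by Lemma~\ref{lem:ratio}, and the
final state $\{T\}$ has mean $X(T)$. Every $T\ni r$ with $X(T)=i$ therefore passes
through a state whose mean is within $C\log n$ of $z$. Stop at the first such
state. Distinct stopping states are disjoint.

In every state, $X$ lies within $O(\log n)$ of its conditional mean with
probability at least $1/n$. Indeed, let $A$ be a large constant and $\sigma$ the
conditional standard deviation. If $\sigma\le A\log n$, use Chebyshev's
inequality. Otherwise, by \eqref{eq:MS}, the window of radius $A\log n$ has
probability at least $(0.4A-C)\sigma^{-1}\log n\ge1/n$. So the subtrees $T\ni r$
with $X(T)=i$ have total weight at most $n\sum_{|q-z|\le\lambda}p_qy^q$. It
remains to sum over $r$.
\end{proof}

\subsection{The first and the last maximum}\label{sec:peak}
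Put $s_k=0$ for $k>n$. Let $k_1$ be the least $k\ge2$ with $s_{k+1}<s_k$, and let
$k_2$ be the greatest $k\le n$ with $s_{k-1}\le s_k$. By Lemma~\ref{lem:small},
$n/10<k_1\le k_2$. Put
\[
t=\left\lfloor\frac{\gamma\alpha n}{20\Delta}\right\rfloor\ge ch,
\]
so that $y_1^{t/2}$ exceeds any fixed power of $n$.

\begin{claim}\label{cl:first}
We have $n-k_1<m(y_1)$.
\end{claim}

\begin{proof}
Suppose not, and write $k=k_1$, $j=n-k$. The sequence $s_2,\dots,s_k$ is
nondecreasing. So Lemma~\ref{lem:decay} with $y=y_1$, $z=j+\lambda$ and $i=j+t$
gives
\begin{equation}\label{eq:down}
s_{k-t}\le n^Cy_1^{-t}s_k.
\end{equation}
A subtree $T'$ of order $k+1$ arises from $\ell(T')$ subtrees $T$ of order $k$
by adding a leaf, and $\ell(T')\le\ell(T)+1$. Hence
\[
\sum_{|T|=k}\frac{B(T)}{\ell(T)+1}\le s_{k+1}<s_k.
\]
By Markov's inequality, at least $\gamma s_k/2$ of these trees satisfy
$B(T)\le(1+\gamma)(\ell(T)+1)$. By Lemma~\ref{lem:leaves}(a,b), at least
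$\gamma s_k/3$ of them also satisfy $\ell(T)\ge\alpha n/3$.

Such a tree has at least $((1-\gamma)\ell(T))^t$ sequences of $t$ distinct small
leaves. Deleting one of the sequences leaves a tree $T'$ with
\[
B(T')\le B(T)+t\Delta\le(1+2\gamma)\ell(T).
\]
Give this deletion weight $B(T')^{-t}$. Each $T'$ receives total weight at most
$1$, so
\[
s_{k-t}\ge\frac\gamma3\left(\frac{1-\gamma}{1+2\gamma}\right)^ts_k
\ge\frac\gamma3y_1^{-t/2}s_k.
\]
This contradicts \eqref{eq:down}.
\end{proof}

\begin{claim}\label{cl:last}
We have $n-k_2>m(1/y_1)$.
\end{claim}

\begin{proof}
Suppose not, and write $k=k_2$, $j=n-k$. Now $s_q\le s_k$ for $q\ge k$. So
Lemma~\ref{lem:decay} with $y=1/y_1$, $z=j-\lambda$ and $i=j-t$ gives
\begin{equation}\label{eq:up}
s_{k+t}\le n^Cy_1^{-t}s_k.
\end{equation}
Let $\ell'(T)$ count the small leaves of $T$, and let $B'(T)$ count the edges
from $T$ to small vertices outside $T$. Deleting a small leaf increases $B'$ by
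at most $\Delta$. Hence
\[
\sum_{|T|=k}\frac{\ell'(T)}{B'(T)+\Delta}\le s_{k-1}\le s_k,
\]
and at least $\gamma s_k/2$ of these trees satisfy
$\ell'(T)\le(1+\gamma)(B'(T)+\Delta)$. By Lemma~\ref{lem:leaves}(a,c), the number
of subtrees of order $k$ with fewer than $\alpha n/2$ sites is at most
$2^{\alpha n/2}e^{-\alpha n}\sum_{q\ge k}s_q=o(s_k)$. So at least $\gamma s_k/3$
of our trees have $\ell'(T)+B'(T)\ge0.4\alpha n$, and hence
$B'(T)\ge\alpha n/10$.

To such a tree we can attach a sequence of $t$ small vertices as leaves in at
least $(B'(T)-t\Delta)^t\ge((1-\gamma)B'(T))^t$ ways. The resulting tree $T'$ has
$\ell'(T')\le\ell'(T)+t\le(1+2\gamma)B'(T)$. With weights $\ell'(T')^{-t}$, we
find as before that $s_{k+t}\ge\frac\gamma3y_1^{-t/2}s_k$. This contradicts
\eqref{eq:up}.
\end{proof}

By the two claims and \eqref{eq:lc}, we have $s_k^2>s_{k-1}s_{k+1}$ for
$k_1\le k\le k_2$. If $k_2>k_1$, the strict decrease that begins at $k_1$ would
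continue up to $k_2$, contrary to the definition of $k_2$. Thus $k_1=k_2=:k^*$,
which proves unimodality.

Finally, let $j=n-k^*=m(y)$ with $y\in J$, and $\sigma=\sigma(y)$. By
\eqref{eq:diff}, $P(j\pm1)/P(j)=1+O(\sigma^{-2}\log n)$. As $p_{j\pm1}\le p_j$,
this forces $\log y=O(\sigma^{-2}\log n)$. Lemma~\ref{lem:cum} at $u=-\log y$
gives $m(1)-j=O(\log n)$. The proof of Theorem~\ref{thm:main} is complete.
\medskip

One may ask whether the restriction on the number of edges is needed at all. It
is, at least when $L$ is large.

\begin{prop}\label{prop:dense}
For some $L$, the class $\G_L$ contains arbitrarily large graphs for which
$s_2,\dots,s_n$ is not unimodal.
\end{prop}

\begin{proof}
Fix a large integer $d$ and put $L=4^d$. At one vertex of $K_q$, attach two paths
of $L$ new vertices, each with $d$ further leaves at its far end. By Cayley's
formula, as $q\to\infty$, the ratio $p_j/p_0$ tends to the coefficient of $y^j$ in
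\[
e^{y/e}\bigl((1+y)^d+y^{d+1}+\dots+y^{d+L}\bigr)^2.
\]
This coefficient is at least $\binom{2d}d$ for $j=d$, at most $2^{d+3}$ for
$j=d^2$, and at least $4^d-2d-1$ for $j=4^d$.
\end{proof}

\section{Proof of Auxiliary Results}\label{sec:aux}

\subsection{The zero-free region}
To prove Theorem~\ref{thm:network}, we enlarge the class of networks. Besides the
\emph{ordinary} edges used so far, we allow \emph{special} edges, which join
pinned vertices and have complex weights $\xi_e$. The term of $T$ in $Z(N)$ is
multiplied by the weights of its special edges. We require
\begin{equation}\label{eq:pos}
\sum_{e=uv\text{ special}}(\Re\xi_e)(\phi_u-\phi_v)^2>0
\end{equation}
for every real vector $\phi$ that differs across some special edge. Put
\[
\eta=10^{-6},\quad\kappa=\frac{\eta}{20(L+1)},\quad
\kappa'=\left(1+\frac\eta2\right)\kappa,\quad K=\lceil4/\kappa^2\rceil,
\]
and let $\varepsilon\le\min\{\kappa,4^{-L}\eta/20\}$. A free vertex $v$ is
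\emph{critical} if it has degree $2$ and $|y_v|>1-\eta/2$. A network is
\emph{admissible} if its vertex weights lie in $\U_\varepsilon$ and no path
consists of more than $L$ critical vertices.

A component without pinned vertices only multiplies $Z$ by the product of its
weights. This factor will always be common to both sides of an inequality, and
we discard it when forming ratios.

Let $f=vw$ be an edge with $v$ pinned and $w$ free. Put $D=Z(N/f)$, which will be
nonzero by induction, and
\[
b=Z(N_w-f)/D,\qquad t=Z(N-w)/D,\qquad\rho=y_wt,\qquad a=b+\rho.
\]
Then
\begin{equation}\label{eq:basic}
Z(N)=D(1+a),\qquad Z(N-f)=Da,\qquad Z(N_w)=D(1+b).
\end{equation}
The corresponding quantities for a second edge are written with primes. We call
$f$ \emph{pendant of size $s$} if it is a bridge and the component $\Gamma$ of $w$
in $N-f$ consists of $s$ free vertices. In this case $b=0$ and
$\rho=\prod_{u\in\Gamma}y_u/Z(\Gamma_w)$.

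Pendant edges of size $s\le K$ are handled by continuity. For weights in $[0,1]$
we have $0\le\rho\le1/s$, as $\Gamma$ has at least $s$ subtrees containing $w$.
After division by its constant term, $Z(\Gamma_w)$ has coefficients in $[0,1]$,
because subtrees with a given vertex set extend injectively to spanning trees. So
the continuity is uniform in $\Gamma$. We fix $\varepsilon$ so small that, for all
weights in $\U_\varepsilon$,
\begin{equation}\label{eq:twig}
\rho\in\U_{0.01}\quad\text{and}\quad|\rho/(1+\rho)|\le(1+s)^{-1/2}\qquad(s\le K).
\end{equation}

Theorem~\ref{thm:network} is part of the following lemma.

\begin{lem}\label{lem:ind}
Let $N$ be connected and admissible. Then $Z(N)\ne0$. Moreover, let $f=vw$ be as
above, and let $i\in\{0,\dots,L\}$ be the largest order of a path of critical
vertices starting at $w$.
\begin{enumerate}
\item[(a)] We have $|\rho|\le1.01$ and $\Re a\ge-0.43$.
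\item[(b)] If $f$ is not pendant, then $2\Re b\ge(1+4^{-i}\eta)|\rho|^2$.
\item[(c)] If $f$ is pendant of size greater than $K$, then
$|\rho|\le(1+4\kappa)^i\kappa$, and consequently $|\rho/(1+\rho)|\le\kappa'$.
\end{enumerate}
\end{lem}

We use induction on the number $\nu$ of free vertices. For $\nu=0$, the
matrix-tree theorem expresses $Z(N)$ as the determinant of a complex symmetric
matrix. Its real part is positive definite by \eqref{eq:pos}, so $Z(N)\ne0$.

Assume now that Lemma~\ref{lem:ind} holds for networks with fewer than $\nu$ free
vertices. The next three claims concern admissible networks of this kind. The
first two are proved together by induction on the number of free vertices:
Claim~\ref{cl:b} uses Claim~\ref{cl:del} only for a smaller number.

\begin{claim}\label{cl:b}
If $w$ has degree $3$, then $|b|\le100$.
\end{claim}

\begin{proof}
Let $g_1=wu_1$ and $g_2=wu_2$ be the other edges at $w$, and let $N'$ be $N/f$
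with $u_1$ and $u_2$ pinned. By \eqref{eq:basic} and (a), pinning a free neighbour
of a pinned vertex multiplies $Z$ by a factor $1-\rho'/(1+a')$ of modulus less
than $3$. Hence $|Z(N')|\le9|D|$.

Write $bD=Z(N_w-f)=A_0+A_1+A_2$, according as a subtree contains both $u_1$ and
$u_2$, only $u_1$, or only $u_2$. If $A_1\ne0$, then $A_1=y_{u_2}Z(N'')$, where
$N''$ arises from $N'$ by deleting $g_1$ and all edges at $u_2$ except $g_2$.
Repeated use of Claim~\ref{cl:del}, with $Q=Z(N'')$, gives
$|A_1|\le1.01|Z(N')|$. The same holds for $A_2$.

Now pin $w,u_1,u_2$ in $N$ and give $f$ weight $\xi$. Eliminating $w$ by the
star--triangle transformation, for each vertex set separately, gives
\[
A_0+\xi Z(N')=(\xi+2)Z(N^\xi).
\]
Here $N^\xi$ has, in place of $w$, special edges $vu_1$ and $vu_2$ of weight
$\xi/(\xi+2)$ and a special edge $u_1u_2$ of weight $1/(\xi+2)$; loops are
discarded. For $|\xi|\ge8$, the first weight has real part at least $2/3$ and the
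second has modulus at most $1/6$. So \eqref{eq:pos} holds and $Z(N^\xi)\ne0$. It
follows that $|A_0|<8|Z(N')|$, and $|b|\le9(8+2.02)<100$.
\end{proof}

Deleting an edge may create a long bare path. The next claim shows that we can
afford to lower the weight of the vertex responsible.

\begin{claim}\label{cl:del}
Let $f=vw$ be an ordinary edge of $N$ with $v$ pinned, whose deletion does not
separate the pinned vertices. Let $Q$ be a polynomial that is affine in each
vertex weight. Suppose that $|Q|\le|Z(N-f)|$ for all weights that make $N-f$
admissible. Then $|Q|\le|Z(N)|$ for the weights of $N$. If $w$ is free and
$|1+a|\le10$, then $|Q|\le0.9995|Z(N)|$.
\end{claim}

\begin{proof}
If $w$ is pinned, make $f$ special with weight $\xi$. Then $Z$ is an affine
function of $\xi$ without zeros in $\Re\xi>0$. Its modulus at $0$ is therefore at
most its modulus at $1$, as required.

Let $w$ be free. By (a), $|1+a|^2-|a|^2\ge0.14$, so
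\begin{equation}\label{eq:gap}
|1+a|-|a|\ge0.07/|1+a|.
\end{equation}
If $w$ does not have degree $3$, then $N-f$ is admissible and $|Q|\le|Da|$.
Otherwise, put $\vartheta=1-\eta$. As a function of $y_w$,
\[
Q(y_w)=\vartheta^{-1}Q(\vartheta y_w)-(\vartheta^{-1}-1)Q(0).
\]
Both weights on the right make $N-f$ admissible. By Claim~\ref{cl:b},
\[
|Q/D|\le|\vartheta^{-1}b+\rho|+(\vartheta^{-1}-1)|b|\le|a|+0.0003,
\]
and $|1+a|\le103$. In both cases, \eqref{eq:gap} gives the two assertions.
\end{proof}

\begin{claim}\label{cl:remove}
Let $w$ be a pinned vertex of a network $M$, incident with exactly one special
edge $f=vw$, of weight $\xi$. Suppose that $w$ is connected to another pinned
vertex in $M-f$. Then
\begin{equation}\label{eq:rem}
|Z(M)|\ge\sqrt{|\xi|^2+2\Re\xi}\;|Z(M-w)|.
\end{equation}
If an ordinary edge joins $w$ to a pinned vertex, then also
\begin{equation}\label{eq:rem2}
|Z(M)|\ge2\sqrt{\Re\xi}\;|Z(M-w)|.
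\end{equation}
\end{claim}

\begin{proof}
Note that $\Re\xi>0$ by \eqref{eq:pos}. We may assume that the pinned vertices of
$M-w$ lie in one component, as otherwise $Z(M-w)=0$. Let $g=wu$ be the first edge
of a shortest path in $M-f$ from $w$ to another pinned vertex. The polynomial
$Z(M-w)$ does not depend on the edges at $w$. By repeated use of
Claim~\ref{cl:del}, it therefore suffices to treat the case in which $f$ and $g$
are the only edges at $w$.

Suppose that $u$ is pinned. Replacing $w$ by a special edge $vu$ of weight $\zeta$
gives the value $(1+\zeta R)Z(M-w)$ for some number $R$, with $R=0$ if $u=v$. This
is nonzero for $\Re\zeta>0$, so $\Re R\ge0$. Hence
\[
\left|\frac{Z(M)}{Z(M-w)}\right|=|\xi+1+\xi R|
\ge|\xi|\left(1+\Re\frac1\xi\right)=|\xi|+\frac{\Re\xi}{|\xi|},
\]
which implies both \eqref{eq:rem} and \eqref{eq:rem2}.

Suppose that $u$ is free, and let primes refer to the non-pendant edge $g$ of
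$M/f$. Then $Z(M-w)=D'a'$ and
\[
Z(M)/D'=\xi(1+a')+b'=(1+\xi)(1+a')-(1+\rho').
\]
By (b), $2\Re b'\ge|\rho'|^2$, which is equivalent to
$|1+\rho'|^2+|a'|^2\le|1+a'|^2$. The Cauchy--Schwarz inequality now gives
\[
|1+\rho'|+\sqrt{|1+\xi|^2-1}\,|a'|\le|1+\xi||1+a'|,
\]
and \eqref{eq:rem} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ind}]
Let $N$ have $\nu\ge1$ free vertices. Some edge joins a pinned and a free vertex,
so $Z(N)\ne0$ follows from (a) and \eqref{eq:basic}. It remains to prove (a)--(c).

\emph{Case 1: $f$ is not pendant.} For $\Re\xi>0$, let $M$ be $N_w$ with $f$ made
special of weight $\xi$. It has $\nu-1$ free vertices, so $Z(M)=D(\xi+b)\ne0$.
Thus $\Re b\ge0$, and we may assume $t\ne0$. By \eqref{eq:rem},
\begin{equation}\label{eq:key}
|\xi+b|\ge|t|\sqrt{|\xi|^2+2\Re\xi}.
\end{equation}
Letting $\xi\to\infty$ gives $|t|\le1$. If $\Re a<-0.43$, then $\xi=-a$ gives
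$|\rho|>1.02|t|$, which is impossible. This proves (a).

For (b), we use the following observation. If
$|\xi+b|^2\ge2\Lambda|t|^2\Re\xi$ whenever $\Re\xi>0$, then
\begin{equation}\label{eq:Lambda}
2\Re b\ge\Lambda|t|^2.
\end{equation}
To see this, take $\xi=\bar b+x$, divide by $\Re\xi$ and let $x\downarrow0$. By
\eqref{eq:key}, we may always take $\Lambda=1$. This proves (b) when
$|y_w|\le1-\eta/2$. If an edge other than $f$ joins $w$ to a pinned vertex, then
\eqref{eq:rem2} allows $\Lambda=2$, and (b) holds again. So assume that all other
edges at $w$ lead to free vertices.

Suppose that $w$ has degree at least $3$. Choose an edge $g=wu\ne f$ such that $w$
is still connected to another pinned vertex in $M-f-g$. Let primes refer to $g$ in
$M$, and put $Q=\sqrt{2\Re\xi}\,Z(M-w)$. If $|1+a'|\le10$, then \eqref{eq:rem} for
$M-g$ and Claim~\ref{cl:del} give $|Q|\le0.9995|Z(M)|$. If $|1+a'|>10$, write
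\[
Z(M-w)=Z(M_u-w)+y_uZ((M/g)-w).
\]
Applying \eqref{eq:rem2} to $M_u$ and \eqref{eq:rem} to $M/g$ yields
\[
|Q|\le|D'|\left(\frac{|1+b'|}{\sqrt2}+1.01\right)
\le0.9|D'||1+a'|=0.9|Z(M)|.
\]
So \eqref{eq:Lambda} holds with $\Lambda=1.001$, which proves (b).

The remaining possibility is that $w$ is critical. Let primes refer to its second
edge, viewed in $N/f$. Then $b=b'/(1+a')$ and $t=a'/(1+a')$. By induction,
$2\Re b'\ge(1+\omega)|\rho'|^2$ with $\omega=4^{1-i}\eta$. Hence
\begin{align*}
2|1+a'|^2\Re b&=|a'|^2+|b'|^2+2\Re b'-|\rho'|^2\\
&\ge|a'|^2+|b'|^2+\omega|\rho'|^2\ge(1+\omega/2)|a'|^2.
\end{align*}
Thus $2\Re b\ge(1+\omega/2)|t|^2\ge(1+\omega/4)|\rho|^2$, as
$\varepsilon\le\omega/20$.

\emph{Case 2: $f$ is pendant of size $s$.} By \eqref{eq:twig}, we may assume
$s>K$, and then it suffices to prove (c).

Consider first any connected admissible network $M$ with a single pinned vertex
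$w$, at least $K$ vertices, and fewer than $\nu$ free vertices. Let $\Pi(M)$ be the
product of its weights, and let $n_1,\dots,n_q$ be the orders of the components of
$M-w$. Put $H(x)=(1+x)^{-1/2}$ for $x\le K$ and $H(x)=\kappa'$ for $x>K$. Then
\begin{equation}\label{eq:Pi}
|\Pi(M)/Z(M)|\le H(n_1)\cdots H(n_q).
\end{equation}
Indeed, if each component is joined to $w$ by one edge, the ratio is the product
of the numbers $\rho'/(1+\rho')$ of these edges, and \eqref{eq:twig} and (c)
apply. The general case follows by Claim~\ref{cl:del}. If all $n_j\le K$, the
right side of \eqref{eq:Pi} is at most $K^{-1/2}\le\kappa/2$. So it is always at
most $\kappa'$, and at most $0.71\kappa'$ if $q\ge2$.

Now take $M=\Gamma_w$, so that $t=\Pi(M)/Z(M)$. If $|y_w|\le1-\eta/2$, then
$|\rho|\le(1-\eta/2)\kappa'\le\kappa$.

Suppose that $w$ has degree at least $3$ in $N$. We show $|t|\le0.9995\kappa'$,
which gives $|\rho|\le\kappa$. This is clear if $q\ge2$. If $q=1$, take an edge
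$g=wu$ of $M$, and let primes refer to it. It is not a bridge. If $|1+a'|\le10$,
use \eqref{eq:Pi} for $M-g$ and the last assertion of Claim~\ref{cl:del}.
Otherwise, \eqref{eq:Pi} for $M/g$ gives
\[
|t|=\frac{|y_u|}{|1+a'|}\left|\frac{\Pi(M/g)}{Z(M/g)}\right|\le0.11\kappa'.
\]

Finally, let $w$ be critical. Its second edge is pendant of size $s-1$ in $M$, and
$t=\rho'/(1+\rho')$. If $s-1=K$, then $|t|\le\kappa/2$ by \eqref{eq:twig}.
Otherwise $|\rho'|\le(1+4\kappa)^{i-1}\kappa\le2\kappa$, and
$|\rho|\le(1+\varepsilon)|\rho'|/(1-2\kappa)\le(1+4\kappa)|\rho'|$.
\end{proof}

\subsection{Ratios of subtree polynomials}

\begin{proof}[Proof of Lemma~\ref{lem:ratio}]
Let $N$ be an $L$-network with weights in $\U_{\varepsilon/2}$, and let $A$ be a
set of free vertices. Adding $\zeta$ to each weight in $A$ turns $Z(N)$ into a
polynomial in $\zeta$ of degree at most $|A|$, with no zero in
$|\zeta|\le\varepsilon/2$. The coefficient of $\zeta^{|A|}$ is $Z(N-A)$. Hence
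\begin{equation}\label{eq:A}
|Z(N-A)|\le(2/\varepsilon)^{|A|}|Z(N)|.
\end{equation}
For a free vertex $u$, the ratio $R=Z(N_u)/Z(N)=1-y_uZ(N-u)/Z(N)$ is therefore
bounded. It has no zeros, and it equals $1$ when all weights vanish. Take weights
in $\U_{\varepsilon/3}$, multiply them all by $\zeta\in\U_{\varepsilon/12}$, and
apply Harnack's inequality to $\log(C/|R|)$ as a function of $\zeta$. This gives
\begin{equation}\label{eq:pin}
c\le|Z(N_u)/Z(N)|\le C\qquad\text{for all weights in }\U_{\varepsilon/3}.
\end{equation}
The first assertion follows. By pinning both $v$ and $r$, we also see that
$Z(G_v)/Z(G_r)=O(1)$ for any two vertices of $G$.

For $v\notin A$, put $R_{A,v}(y)=y^{|A|}Z(G_v-A)/Z(G_v)$, all weights being equal
to $y$. For $y\in[0,1]$, this is the probability that a weighted random subtree
$T\ni v$ avoids $A$. Let $z=1+\varepsilon/4$. If the weights in $A$ are multiplied
by a number in $[1,z]$, the mean of $|A\setminus T|$ stays at most $(1-c)|A|$, by
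\eqref{eq:pin}. Integrating, we get $\mathbb Ez^{|A\setminus T|}\le z^{(1-c)|A|}$.
Hence $R_{A,v}\le z^{-c|A|}$ on $[0,1]$. By \eqref{eq:A}, we also have
$|R_{A,v}|\le C^{|A|}$ on $\U_{\varepsilon/2}$. The two-constants theorem, applied
in $\U_{\varepsilon/2}\setminus[0,1]$, gives $|R_{A,v}|\le e^{-c|A|}$ on some
$\U_{\delta'}$ with $\delta'=\delta'(L)<\varepsilon/3$.

List the vertices as $v_1,\dots,v_n$ and put $A_j=\{v_1,\dots,v_{j-1}\}$. Sorting
subtrees by their first vertex, we obtain
\[
\frac{Z_G(y)}{Z(G_r)}=\sum_{j=1}^nR_{A_j,v_j}(y)\frac{Z(G_{v_j})}{Z(G_r)}=O(1)
\qquad(y\in\U_{\delta'}).
\]
This ratio is at least $1$ on $[0,1]$. By Cauchy's estimate, its real part is at
least $1/2$ on a smaller neighbourhood $\U_\delta$.
\end{proof}

\subsection{Small subtrees}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Let $\Ch_q$ be the set of sums of \emph{chains} $x^i+x^{i+1}+\dots+x^j$ with
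$i+j\ge q$. A product of two chains is symmetric and unimodal, so
$\Ch_q\Ch_{q'}\subseteq\Ch_{q+q'}$. In a member of $\Ch_{n+1}$, the coefficient of
$x^{k+1}$ is at least that of $x^k$ whenever $k\le n/2$.

For a connected rooted multigraph $H$ of order $q$, let $F_H(x)$ count by order the
subtrees containing the root. We show by induction on the number of edges that
$F_H\in\Ch_{q+1}$. If an edge $e$ at the root is not a bridge, then
$F_H=F_{H-e}+xF_{H/e}$. Otherwise $F_H=x\prod_i(1+F_{H_i})$, where the $H_i$ are the
branches at the root. Here $1+F_{H_i}\in\Ch_{|H_i|}$, since the term $1$ extends
the chain that starts at $x$. This completes the induction.

Consequently, two operations decrease $S_G$ by a member of $\Ch_{n+1}$. The first
is the deletion of a non-bridge $e$, which subtracts $xF_{G/e}$. For the second,
take two pendant paths of lengths $i$ and $j$ at a vertex $u$, and move one to the
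end of the other. Write $[i]=1+x+\dots+x^{i-1}$, and let $H$ be the rest of the
graph, rooted at $u$. The decrease is
\[
(F_H-x)\bigl([i+1][j+1]-[i+j+1]\bigr)=(F_H-x)\,x\,[i][j]\in\Ch_{n+1}.
\]

Use the first operation to pass to a spanning tree $T$ with as many leaves as
possible. Its bare paths have at most $L+4$ vertices. Otherwise, some vertex $v$ of
a bare path, at distance at least $2$ from both ends, is incident with a non-tree
edge $vu$. Let the path in $T$ from $v$ to $u$ begin with $v,v',v''$. Add $vu$, and
delete $v'v''$ if $u$ is a leaf and $vv'$ if it is not. This increases the number
of leaves, a contradiction.

Hence, within distance $L+4$ of a centroid of $T$, there is a vertex of degree at
least $3$ whose branches have at most $0.51n$ vertices each. Set its smallest branch
aside. The other branches can be divided into two groups with at least $n/10$
vertices each. The second operation now reduces $T$ to a spider with legs of lengths
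$i_1\ge1$ and $i_2,i_3\ge n/10$. Its subtree polynomial is
$S_{P_n}(x)+x^3[i_1][i_2][i_3]$. For $2\le k\le n/10$, comparing the coefficients of
$x^{k+1}$ and $x^k$ gives
\[
s_{k+1}-s_k\ge-1+\min\{i_1,k-1\}\ge0.\qedhere
\]
\end{proof}

\subsection{Subtrees with few leaves}

\begin{proof}[Proof of Lemma~\ref{lem:leaves}]
Put $\beta=1/(100(L+1))$, $W=100/\beta$ and $\alpha=\beta/(200W)$. Call $T$
exceptional if $\ell(T)<\alpha n$ and the induced graph $G[V(T)]$ has at least
$\beta n$ vertices of degree at least $3$. We use that a tree with $\ell\ge2$ leaves
has at most $2\ell$ vertices of degree other than $2$, whose degrees sum to at most
$4\ell$.

(a) Let $\Gamma$ be a connected induced subgraph with at least $\beta n$ vertices of
degree at least $3$, and let $d$ denote degree in $\Gamma$. Call $u$ \emph{light} if
$\sum_{v\sim u}1/d(v)\le W$. These sums add up to at most $n$, so at most
$\beta n/100$ vertices are not light. Let $\tau_i$ be the number of spanning trees of
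$\Gamma$ with exactly $i$ light leaves.

Take such a tree $T$, with $i+1\le2\alpha n$. It has at most $\beta n/50$ leaves.
Call $v$ \emph{good} if $d(v)\ge3$, $v$ has degree $2$ in $T$, and its two tree
neighbours are light and have degree $2$ in $T$. At least $0.86\beta n$ vertices are
good. For a good vertex $v$, choose a non-tree edge $vu$ such that $u$ is not a light
leaf. Add it, and delete the other edge $vv'$ at $v$ on the resulting cycle. The new
tree has exactly $i+1$ light leaves, the additional one being $v'$.

Give this switch weight $1/d(v)$. The switches from $T$ have total weight at least
$0.86\beta n/3-Wi\ge\beta n/4$. A switch leading to a given tree is determined by a
light leaf $v'$, a neighbour $v$ of $v'$ in $\Gamma$, and one of the two tree
neighbours of $v$. These switches have total weight at most $2W(i+1)\le\beta n/50$.
Thus $\tau_i\le\tau_{i+1}/10$ whenever $i+1\le2\alpha n$, and (a) follows.

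(b), (c) In both cases $\ell(T)\le\beta n$. So all but $2\beta n$ vertices of $T$ have
degree $2$ in $T$, and these form at most $2\beta n$ paths. Among any $L+1$
consecutive vertices of such a path, one has degree at least $3$ in $G$. The number of
vertices of $T$ with degree at least $3$ in $G$ is therefore at least
\[
\frac{n/10-2\beta n}{L+1}-2\beta n\ge6\beta n.
\]
In (b), fewer than $\alpha n$ of them have a neighbour outside $T$, so $T$ is
exceptional. In (c), none of them has a neighbour outside $T^+$, and every leaf of
$T^+$ is a site of $T$. So $T^+$ is exceptional, and $T$ is recovered by deleting some
of its fewer than $\alpha n/2$ leaves.
\end{proof}

\end{document}
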